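\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\re}{\rho^{(\e)}}
\newcommand{\ue}{u^{(\e)}}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{A short proof of the relaxation limit from the Euler--Riesz system\\ to the fractional porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Choi and Jeong on the relaxation limit of the damped Euler--Riesz system. The main estimate, for the modulated interaction energy, follows from one change of variables and the Cauchy--Schwarz inequality. The argument is the same on $\R^d$ and $\T^d$, and it needs neither an extension problem nor a commutator theorem. On the torus we also remove two hypotheses, and we correct an exponent in the range $\gamma>2$.
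\end{abstract}

\section{Introduction}

\subsection{The systems}

Let $\Omega$ be $\R^d$ or $\T^d=\R^d/\Z^d$, let $\Lambda=(-\Delta)^{1/2}$, and fix $d-2<\alpha<d$. This note concerns the behavior as $\e\to0$ of the damped Euler--Riesz system
\begin{equation}\label{ER}
\left\{
\begin{aligned}
&\pa_t\re+\nabla\cdot(\re\ue)=0,\\
&\e\pa_t(\re\ue)+\e\nabla\cdot(\re\ue\otimes\ue)+c_P\nabla(\re)^\gamma
=-\re\ue+c_K\re\nabla\Lambda^{\alpha-d}\re ,
\end{aligned}
\right.
\end{equation}
where $\gamma\ge1$, $c_P\ge0$ and $c_K\in\R$. Put $\U(s)=s\ln s$ if $\gamma=1$ and $\U(s)=s^\gamma/(\gamma-1)$ if $\gamma>1$. Dropping the inertial terms leaves
\begin{equation}\label{PM}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad
u=-\nabla\big(c_P\U'(\rho)-c_K\Lambda^{\alpha-d}\rho\big),
\end{equation}
which is the fractional porous medium equation $\pa_t\rho+c_K\nabla\cdot(\rho\nabla\Lambda^{\alpha-d}\rho)=c_P\Delta\rho^\gamma$.

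Choi and Jeong \cite{CJ} justified this limit with a rate, building on results for the Coulomb interaction \cite{Choi,LT}. Later, Alves, Carrillo and Choi \cite{ACC} treated weak solutions with pressure on the torus and on bounded domains, for $0<\alpha<d-1$, $\gamma\ge1+\alpha/d$ and small $|c_K|$. They control the interaction by the internal energy, which is not possible when $c_P=0$. Our purpose is to prove both parts of the theorem of \cite{CJ} by a shorter and more elementary argument.

\subsection{Methodology}

As in \cite{CJ,LT}, we apply Gr\"onwall's lemma to the modulated energy. The difficult term is handled by the inequality
\begin{equation}\label{comm}
\Big|\int_\Omega g\,u\cdot\nabla\Lambda^{-2b}g\,dx\Big|\le C\|\nabla u\|_{L^\infty}\|g\|_{\dot H^{-b}}^2,
\qquad b:=\frac{d-\alpha}2\in(0,1).
\end{equation}
This inequality is known on both domains; see \cite{Due,Ser,NRS} and the survey \cite{Ros}. The proofs described in \cite{Ros} use the Caffarelli--Silvestre extension \cite{CS} with a stress tensor, or commutator theorems from harmonic analysis. The extension is also the tool in the recent work \cite{Cha} on the Euler--Riesz system. In \cite{CJ} there are two separate proofs: one by extension on $\R^d$, and one by Fourier series on $\T^d$ for more regular $u$.

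We argue as follows. Let $h=\Lambda^{-2b}g$. Composition with $\mathrm{id}+\tau u$ increases the $\dot H^b$ norm by at most a factor $1+C|\tau|$, as one reads off from the double integral for that norm. Hence
\[
\int_\Omega g(x)\,h(x+\tau u(x))\,dx\le(1+C|\tau|)\|h\|^2_{\dot H^b},
\]
with equality at $\tau=0$. The two one-sided derivatives at $\tau=0$ give \eqref{comm}. No singular kernel is differentiated or integrated by parts.

The ingredients are classical. Varying the modulated energy along $\mathrm{id}+\tau u$ goes back to Lebl\'e and Serfaty \cite{LS}. Deformations of the same double integral underlie fractional Pohozaev identities, and the identity of Djitte, Fall and Weth \cite{DFW} is the closest relative of our argument. We have not seen \eqref{comm} derived in the above way.

\medskip
\noindent\textbf{Pressureless case.} We bound the Wasserstein distance by coupling characteristics, following Dobrushin \cite{Dob}; see \cite{FK,Choi} for such bounds in hydrodynamic limits. This avoids the formula for the derivative of the Wasserstein distance on which \cite{CJ} relies.

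\medskip
\noindent\textbf{Pressure case.} The modulated internal energy is homogeneous in the pair of densities, so Euler's relation gives its evolution at once for every $\gamma\ge1$. As in \cite{CJ}, it controls the interaction energy through H\"older's and Sobolev's inequalities.

\medskip
\noindent\textbf{Notation.} All densities have mass one, and $L^1_2=L^1((1+|x|^2)dx)$. We write $\dd_2$ for the $2$-Wasserstein distance, and $\dd_{BL}(\mu,\nu)$ for the supremum of $|\int\phi\,d(\mu-\nu)|$ over $1$-Lipschitz $\phi$ with $|\phi|\le1$. The space of finite Radon measures is $\mathcal M$. We set $\|f\|_{\dot H^s}=\|\Lambda^sf\|_{L^2}$ and
\[
\U(r|\rho)=\U(r)-\U(\rho)-\U'(\rho)(r-\rho),\qquad \theta=\frac{2d}{2d-\alpha}<2 .
\]
Constants $C$ do not depend on $\e$.

Like \cite{CJ}, we work with sufficiently regular solutions. By this we mean classical solutions for which the densities and the fields $\nabla\Lambda^{\alpha-d}\re$, $\nabla\Lambda^{\alpha-d}\rho$ are bounded and continuous, $\ue$ is locally Lipschitz, and the modulated energies are finite and can be differentiated under the integral and integrated by parts. If $c_P>0$ and $\gamma=1$, the densities are positive. None of this is assumed uniformly in $\e$.

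\subsection{Main result}

\begin{theorem}\label{main}
Let $T>0$ and $\gamma\ge1$. Let $(\re,\ue)$ and $\rho$ be sufficiently regular solutions of \eqref{ER} and \eqref{PM} on $[0,T]$, with $\re,\rho\in L^\infty(0,T;L^1_2)$ and $u\in W^{1,\infty}((0,T)\times\Omega)$.
\begin{itemize}
\item[(i)] If $c_P=0$ and $c_K<0$, then
\begin{equation}\label{res1}
\begin{aligned}
&\sup_{[0,T]}\Big(\dd_2^2(\re,\rho)+\|\re-\rho\|^2_{\dot H^{-b}}\Big)+\int_0^T\dd_{BL}^2(\re\ue,\rho u)\,dt\\
&\qquad\le C\Big(\e\int_\Omega\re_0|\ue_0-u_0|^2dx+\dd_2^2(\re_0,\rho_0)+\|\re_0-\rho_0\|^2_{\dot H^{-b}}+\e^2\Big).
\end{aligned}
\end{equation}
If the right side tends to zero, then $\re\to\rho$ in $L^\infty(0,T;\dot H^{-b})$ and weakly-$\star$ in $L^\infty(0,T;\mathcal M)$, and $\re\ue\to\rho u$ weakly-$\star$ in $L^2(0,T;\mathcal M)$.

\item[(ii)] Let $c_P>0$ and $c_K>0$, and let $\re,\rho$ be bounded in $L^\infty(0,T;L^\gamma)$ uniformly in $\e$. Assume one of the following:
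\begin{itemize}
\item[(a)] $\gamma=\theta$, $u\in L^\infty(0,T;L^{\gamma/(\gamma-1)})$, and $c_K/c_P$ is small enough;
\item[(b)] $\Omega=\T^d$ and $\gamma>\theta$, with $\rho$ positive if $\gamma>2$.
\end{itemize}
Then
\begin{equation}\label{res2}
\begin{aligned}
&\sup_{[0,T]}\|\re-\rho\|_{L^\gamma}^{\max\{2,\gamma\}}+\int_0^T\|\re\ue-\rho u\|_{L^1}^2\,dt\\
&\qquad\le C\Big(\e\int_\Omega\re_0|\ue_0-u_0|^2dx+\int_\Omega\U(\re_0|\rho_0)\,dx+\e^2\Big).
\end{aligned}
\end{equation}
If the right side tends to zero, then $\re\to\rho$ in $L^\infty(0,T;L^\gamma)$ and $\re\ue\to\rho u$ in $L^2(0,T;L^1)$, and both converge a.e.\ along a subsequence.
\end{itemize}
\end{theorem}

\subsection{Remarks}

We compare this statement with \cite[Theorem 1.1]{CJ}, using the numbering of the arXiv version.
\begin{enumerate}
\item[(i)] On the torus, \cite{CJ} assumes $u\in L^\infty(0,T;H^s)$ with $s>d/2+1$, and its proof of (ii) needs $c_K/c_P$ small. Neither is needed in (i) or (ii)(b).

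\item[(ii)] The condition $\gamma>\theta$ on the torus is a hypothesis of \cite{CJ}. It is missing from the printed statement, but it is invoked as an assumption in the proof and displayed in Remark 3.6 there. Positivity of the densities is likewise assumed in \cite[Lemma 2.5]{CJ}. For $1\le\gamma<\theta$ on $\T^d$, our proof gives \eqref{res2} provided that $\re$ is bounded uniformly in $\e$; see Section \ref{further}. Without such a bound we make no claim in that range.

\item[(iii)] In \cite{CJ} the first term of \eqref{res2} has exponent $2$ for every $\gamma$. This agrees with \eqref{res2} when $\gamma\le2$. For $\gamma>2$ the H\"older inequality in \cite[Lemma 3.5]{CJ} is not available, and Appendix \ref{app} shows that the estimate with exponent $2$ is false for $\gamma=3$. The convergence statements are unaffected. When $\gamma>2$, our proof also bounds $\sup_t\|\re-\rho\|_{L^2}^2$ by the right side of \eqref{res2}.

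\item[(iv)] In \cite{CJ} the a.e.\ convergence is deduced from convergence in norm, so we read it as holding along a subsequence.
\end{enumerate}

Section \ref{energy} contains the modulated energy estimate, and Section \ref{proof} deduces the theorem from it.

\section{Modulated energy estimates}\label{energy}

We abbreviate
\[
r=\re,\qquad g=r-\rho,\qquad h=\Lambda^{-2b}g,\qquad w=\ue-u,\qquad j=r\ue-\rho u=gu+rw,
\]
so that $\pa_tg+\nabla\cdot j=0$ and $\int g\,dx=0$. Let $L$ be a Lipschitz constant for $u(t,\cdot)$, valid for all $t$. Define
\[
D=\int_\Omega r|w|^2dx,\qquad H=\int_\Omega\U(r|\rho)\,dx,\qquad Q=\int_\Omega gh\,dx=\|g\|_{\dot H^{-b}}^2,
\]
with the convention $H=0$ when $c_P=0$. The modulated energy is
\[
E=\frac\e2D+c_PH-\frac{c_K}2Q .
\]

\begin{proposition}\label{prop}
For every $\e>0$,
\begin{equation}\label{diff}
E'+\tfrac12D\le C\big(\e D+c_PH+|c_K|Q\big)+C\e^2 .
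\end{equation}
If moreover $c_KQ\le c_PH$ on $[0,T]$, then
\begin{equation}\label{int}
\sup_{[0,T]}\big(\e D+c_PH+|c_K|Q\big)+\int_0^TD\,dt\le C\big(E(0)+\e^2\big).
\end{equation}
\end{proposition}

\subsection{Modulated internal energy}

\begin{lemma}\label{internal}
If $c_P>0$, then
\[
H'=\int_\Omega rw\cdot\nabla\big(\U'(r)-\U'(\rho)\big)dx-(\gamma-1)\int_\Omega\U(r|\rho)\,\nabla\cdot u\,dx .
\]
\end{lemma}

\begin{proof}
The function $\eta(r,\rho)=\U(r|\rho)$ is homogeneous of degree $\gamma$; for $\gamma=1$ it equals $r\ln(r/\rho)-r+\rho$. Thus $r\eta_r+\rho\eta_\rho=\gamma\eta$. With $D_t=\pa_t+u\cdot\nabla$, the continuity equations read $D_t\rho=-\rho\nabla\cdot u$ and $D_tr=-r\nabla\cdot u-\nabla\cdot(rw)$. Therefore
\[
D_t\eta=-\gamma\eta\,\nabla\cdot u-\eta_r\nabla\cdot(rw).
\]
(For $\gamma>1$ this also holds on trajectories of $u$ along which $\rho\equiv0$, since there $\eta=\U(r)$.) Integrate over $\Omega$ and use $\eta_r=\U'(r)-\U'(\rho)$.
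\end{proof}

\subsection{Modulated interaction energy}

\begin{lemma}\label{key}
Let $0<b<1$, and let $v:\Omega\to\R^d$ be bounded and $L$-Lipschitz. Let $g\in L^1\cap\dot H^{-b}$ have integral zero, and suppose that $h=\Lambda^{-2b}g$ has a bounded continuous gradient. Then
\[
\Big|\int_\Omega g\,v\cdot\nabla h\,dx\Big|\le\Big(\frac{3d}2+b\Big)L\,\|g\|^2_{\dot H^{-b}} .
\]
\end{lemma}

\begin{proof}
We identify functions on $\T^d$ with periodic functions on $\R^d$. On both domains,
\begin{equation}\label{gag}
\|f\|_{\dot H^b}^2=c_{d,b}\int_\Omega\int_{\R^d}\frac{|f(x)-f(y)|^2}{|x-y|^{d+2b}}\,dy\,dx .
\end{equation}
Indeed, put $y=x+z$, apply Plancherel's theorem in $x$, and note that $\int_{\R^d}|e^{i\xi\cdot z}-1|^2|z|^{-d-2b}dz$ is a finite constant times $|\xi|^{2b}$.

Let $\tau\in\R$ satisfy $\kappa:=L|\tau|<1$. By the contraction principle, $\Phi=\mathrm{id}+\tau v$ is a bi-Lipschitz bijection of $\R^d$, and
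\[
|\Phi(x)-\Phi(y)|\le(1+\kappa)|x-y|,\qquad|\det\nabla\Phi|\ge(1-\kappa)^d\quad\text{a.e.}
\]
Substituting $(\Phi(x),\Phi(y))$ for $(x,y)$ in \eqref{gag} gives
\[
\|h\circ\Phi\|_{\dot H^b}\le(1+\kappa)^{d/2+b}(1-\kappa)^{-d}\,\|h\|_{\dot H^b}.
\]
(In the periodic case $\Phi$ commutes with integer translations, so it maps a period cell onto a period cell.) Since $g=\Lambda^{2b}h$, the Cauchy--Schwarz inequality yields
\[
\int_\Omega g\,(h\circ\Phi-h)\,dx=\langle h,h\circ\Phi\rangle_{\dot H^b}-\|h\|_{\dot H^b}^2
\le\Big[(1+\kappa)^{d/2+b}(1-\kappa)^{-d}-1\Big]\|h\|_{\dot H^b}^2 .
\]
Divide by $|\tau|$ and let $\tau\to0^\pm$. By dominated convergence the left side tends to $\pm\int g\,v\cdot\nabla h\,dx$. The right side tends to $(\frac{3d}2+b)L\|h\|^2_{\dot H^b}$, and $\|h\|_{\dot H^b}=\|g\|_{\dot H^{-b}}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

Let $e=\pa_tu+(u\cdot\nabla)u$, which is bounded. Subtracting $r$ times the formula for $u$ in \eqref{PM} from the momentum equation in \eqref{ER}, we get
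\[
\e r(\pa_t+\ue\cdot\nabla)w+rw=-r\nabla\big(c_P(\U'(r)-\U'(\rho))-c_Kh\big)-\e r\big(e+(w\cdot\nabla)u\big).
\]
Multiply by $w$ and integrate. By the continuity equation, the left side becomes $\frac\e2D'+D$. Also
\[
\tfrac12Q'=\int_\Omega j\cdot\nabla h\,dx=\int_\Omega rw\cdot\nabla h\,dx+\int_\Omega g\,u\cdot\nabla h\,dx .
\]
When these identities are combined with Lemma \ref{internal}, the terms containing $rw\cdot\nabla h$ and $rw\cdot\nabla(\U'(r)-\U'(\rho))$ cancel. What remains is
\[
E'+D=-\e\int_\Omega rw\cdot\big(e+(w\cdot\nabla)u\big)dx-c_P(\gamma-1)\int_\Omega\U(r|\rho)\nabla\cdot u\,dx-c_K\int_\Omega g\,u\cdot\nabla h\,dx .
\]
Since $r$ has mass one, the first term is at most $\frac12D+\frac12\e^2\|e\|_{L^\infty}^2+\e LD$. The second is at most $Cc_PH$. The third is at most $C|c_K|Q$ by Lemma \ref{key}. This proves \eqref{diff}.

If $c_KQ\le c_PH$, then $\e D+c_PH+|c_K|Q\le4E$, whatever the sign of $c_K$. Hence $E\ge0$ and $E'+\frac12D\le CE+C\e^2$, and Gr\"onwall's lemma gives \eqref{int}. \qed

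\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Pressureless and repulsive case}

Here $c_KQ\le0=c_PH$, so \eqref{int} applies and gives
\begin{equation}\label{QD}
\sup_{[0,T]}Q+\int_0^TD\,dt\le C\big(\e D(0)+Q(0)+\e^2\big).
\end{equation}

Let $X_t$ and $Y_t$ be the flows of $\ue$ and $u$. A probability solution of a continuity equation, whose velocity is locally Lipschitz and integrable against that solution, is the push-forward of its initial value by the flow \cite[Proposition 8.1.8]{AGS}. Thus $r(t)=(X_t)_\#r(0)$ and $\rho(t)=(Y_t)_\#\rho(0)$. Since $\ue=u+w$, Gr\"onwall's lemma gives
\[
|X_t(x)-Y_t(y)|\le e^{LT}\Big(|x-y|+\int_0^T|w(s,X_s(x))|\,ds\Big).
\]
On the torus we use lifts of $x$ and $y$ that realize their distance. Square this and integrate against an optimal coupling of $r(0)$ and $\rho(0)$. Its image under $(X_t,Y_t)$ couples $r(t)$ and $\rho(t)$, so
\begin{equation}\label{W2}
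\dd_2^2(r(t),\rho(t))\le2e^{2LT}\Big(\dd_2^2(r(0),\rho(0))+T\int_0^TD\,ds\Big).
\end{equation}
If $\phi$ is $1$-Lipschitz and $|\phi|\le1$, then $\phi u$ has Lipschitz constant at most $\|u\|_{L^\infty}+L$. From $j=gu+rw$ we obtain
\begin{equation}\label{BL}
\dd_{BL}(r\ue,\rho u)\le(\|u\|_{L^\infty}+L)\,\dd_2(r,\rho)+D^{1/2}.
\end{equation}
Estimates \eqref{QD}--\eqref{BL} prove \eqref{res1}.

The weak-$\star$ limits follow because Lipschitz functions are dense in $C_0(\Omega)$, while $\|r\|_{L^1}=1$ and $\|r\ue\|_{L^1}\le\|u\|_{L^\infty}+D^{1/2}$ is bounded in $L^2(0,T)$. \qed

\subsection{Pressure and attractive case}\label{pressure}

Put $p=\min\{\gamma,2\}$.

\begin{lemma}\label{coercive}
Under the hypotheses of (ii), $\|g\|_{L^p}^2+\|g\|_{L^\gamma}^{\max\{2,\gamma\}}\le CH$.
\end{lemma}

\begin{proof}
We have $\U''(s)=\gamma s^{\gamma-2}$, and $(r+\rho)/3\le\rho+sg\le r+\rho$ for $\frac13\le s\le\frac23$. Taylor's formula therefore gives
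\begin{equation}\label{taylor}
\U(r|\rho)=\gamma g^2\int_0^1(1-s)(\rho+sg)^{\gamma-2}ds\ge c_\gamma(r+\rho)^{\gamma-2}g^2 .
\end{equation}
If $\gamma\le2$, H\"older's inequality yields $\|g\|_{L^\gamma}^2\le C\|r+\rho\|_{L^\gamma}^{2-\gamma}H$. If $\gamma>2$, use $r+\rho\ge|g|$ and $r+\rho\ge\min_{[0,T]\times\T^d}\rho>0$.
\end{proof}

We use the Hardy--Littlewood--Sobolev inequality in the form $\|g\|_{\dot H^{-b}}\le C\|g\|_{L^\theta}$. It holds for $0<\alpha<d$ on $\R^d$ \cite{Lieb}, and for mean-zero functions on $\T^d$ \cite{BO}. In case (b) we have $p>\theta$, so we can fix $b'$ with $d(\frac1p-\frac12)<b'<b$. The dual of the embedding $H^{b'}(\T^d)\subset L^{p/(p-1)}(\T^d)$ then gives
\begin{equation}\label{sub}
\|g\|_{\dot H^{-b}}\le\|g\|_{\dot H^{-b'}}\le C\|g\|_{L^p}.
\end{equation}
Thus, in case (a) with $\alpha>0$ and in case (b), Lemma \ref{coercive} shows that
\begin{equation}\label{QH}
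Q\le C_0H
\end{equation}
with $C_0$ independent of $\e$. In addition, H\"older's inequality gives
\begin{equation}\label{j}
\|j\|_{L^1}\le\|u\|_{L^{p/(p-1)}}\|g\|_{L^p}+D^{1/2}\le CH^{1/2}+D^{1/2}.
\end{equation}

If $C_0c_K\le c_P$, then \eqref{int} applies. Since $E(0)\le\frac\e2D(0)+c_PH(0)$, we conclude that
\begin{equation}\label{HD}
\sup_{[0,T]}H+\int_0^TD\,dt\le C\big(\e D(0)+H(0)+\e^2\big).
\end{equation}
Together with Lemma \ref{coercive} and \eqref{j}, this proves \eqref{res2}, and the convergence statements follow. \qed

\subsection{Further cases}\label{further}

The argument so far covers every case treated by the proof in \cite{CJ}. Theorem \ref{main} contains two more.

\medskip
\noindent\textbf{Case (b) with arbitrary $c_K$.} Only the high frequencies of $Q$ have to be absorbed. Let $P_N$ be the projection onto frequencies of size at most $N$, and put $Q_N=\|P_Ng\|_{\dot H^{-b}}^2$. By \eqref{sub}, $0\le Q-Q_N\le CN^{-2(b-b')}H$. Fix $N$ so large that $c_K(Q-Q_N)\le c_PH$. Then $\tilde E=E+\frac{c_K}2Q_N$ satisfies
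\[
\tfrac12(\e D+c_PH)\le\tilde E\le\e D+c_PH .
\]
Since $\|\nabla P_Nh\|_{L^\infty}\le C_N\|g\|_{L^1}\le CH^{1/2}$, estimate \eqref{j} gives
\[
\frac{c_K}2Q_N'=c_K\int_{\T^d}j\cdot\nabla P_Nh\,dx\le CH+\tfrac14D .
\]
Adding this to \eqref{diff} and using \eqref{QH}, we get $\tilde E'+\frac14D\le C\tilde E+C\e^2$. Hence \eqref{HD} holds, and we conclude as before.

If $1\le\gamma\le\theta$ and $\re$ is uniformly bounded, then \eqref{taylor} gives $\|g\|_{L^2}^2\le CH$. The proof of case (b) then applies with $p=2$, as claimed in Remark (ii).

\medskip
\noindent\textbf{Case (a) with $\alpha\le0$.} Since $\gamma=\theta\ge1$, this forces $\alpha=0$, $d=1$ and $\gamma=1$. The Hardy--Littlewood--Sobolev inequality fails here, so we prove \eqref{QH} directly by a weighted Pinsker inequality of the type found in \cite{BV}.

Maximizing over $r$ shows that $sg\le\U(r|\rho)+\rho(e^s-1-s)$ for all real $s$. Take $s=\lambda\varphi\operatorname{sgn}g$, where $\varphi\ge0$ and $\lambda=\frac12\|g\|_{L^1}\le1$. Then $e^s-1-s\le\lambda^2e^\varphi$, and $\lambda^2\le CH$ by Lemma \ref{coercive}. Consequently
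\begin{equation}\label{pinsker}
\|g\|_{L^1}\int_\Omega\varphi|g|\,dx\le C\Big(1+\int_\Omega e^\varphi\rho\,dx\Big)H .
\end{equation}
The kernel $K$ of $\Lambda^{-1}$ is $-\frac1\pi\ln|x|$ on $\R$ and $-\frac1\pi\ln|2\sin\pi x|$ on $\T$. In both cases
\[
|K(x-y)|\le C\big(\varphi_x(y)+\psi(x)+\psi(y)\big),\qquad\varphi_x(y)=\tfrac12\ln^+\tfrac1{|x-y|},\quad\psi(x)=\ln(2+|x|),
\]
where $|\cdot|$ is the distance to $0$ in $\Omega$. As $\rho$ is bounded and lies in $L^\infty(0,T;L^1_2)$, the integrals $\int e^{\varphi_x}\rho\,dy$ and $\int e^\psi\rho\,dy$ are bounded uniformly in $x$ and $t$. Applying \eqref{pinsker} to $\varphi_x$ and to $\psi$ gives
\[
Q\le\iint|K(x-y)|\,|g(x)|\,|g(y)|\,dx\,dy\le CH .
\]
The rest of Section \ref{pressure} is unchanged. This completes the proof of Theorem \ref{main}. \qed

\appendix
\section{The exponent in the density estimate}\label{app}

This appendix justifies Remark (iii) and is not used in the proof of the theorem.

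\begin{proposition}
Let $\Omega=\T^2$, $\alpha=1$, $\gamma=3$, $c_P=\frac13$, and let $c_K>0$ and $T>0$ be arbitrary. Take $\rho=1$ and $u=0$. For all small $\e$ there are smooth solutions of \eqref{ER} on $[0,T]$ with $\frac12\le\re\le\frac32$ such that
\[
\frac{\|\re_0-1\|_{L^3}^2}{\e D(0)+H(0)+\e^2}\to\infty\qquad\text{as }\e\to0 .
\]
\end{proposition}

\begin{proof}
For positive $r=1+g$, system \eqref{ER} is equivalent to
\[
\pa_tg+w\cdot\nabla g+r\nabla\cdot w=0,\qquad\e\big(\pa_tw+(w\cdot\nabla)w\big)+r\nabla g+w=c_K\nabla\Lambda^{-1}g .
\]
This system is symmetric hyperbolic, up to a linear term that is bounded on every $H^m$. By the standard energy method \cite[Chapter 2]{Maj}, smooth data have a smooth solution, which persists as long as its $H^3$ norm stays bounded.

Let $Z=\|g\|_{H^3}^2+\e\|w\|_{H^3}^2$. In the $H^3$ energy estimate, the top-order parts of $r\nabla\cdot w$ and $r\nabla g$ cancel after an integration by parts. The remaining cubic terms are bounded by $C\|w\|_{H^3}\|g\|_{H^3}^2$ or $C\e\|w\|_{H^3}^3$, and the force contributes at most $C\|w\|_{H^3}\|g\|_{H^3}$. Thus
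\[
\tfrac12Z'+\|w\|_{H^3}^2\le C\|w\|_{H^3}\big(Z+Z^{1/2}\big),
\]
and so $Z'\le C(Z+Z^2)$ with $C$ independent of $\e$. If $Z(0)$ is below a threshold independent of $\e$, the solution therefore exists on $[0,T]$ and satisfies $|g|\le\frac12$.

Fix a nonzero $\chi\in C_c^\infty(\R^2)$ with integral zero, and put $\delta=\e^{1/4}$. Take $w(0)=0$ and $g(0,x)=\delta^3\chi(x/\delta)$, extended periodically. Then $Z(0)\le C\delta^2\to0$. Moreover $D(0)=0$ and $H(0)+\e^2\le C\delta^8$, whereas $\|g(0)\|_{L^3}^2=\|\chi\|_{L^3}^2\,\delta^{22/3}$.
\end{proof}

\end{document}
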